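# Covering Machines with Low-Rank Processing Times

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Santa Claus problem on unrelated machines whose processing times are inner products of nonnegative $r$-dimensional vectors, one per job and one per machine. This is the low-rank model of Bhaskara et al. [SODA 2013], in which the makespan is NP-hard to approximate below $3/2$ already for $r=3$. We show that covering the machines is much easier. For every fixed $r$, we give deterministic PTASs that (i) maximize the geometric mean of the machine loads (the Nash welfare) and (ii) maximize the minimum machine load. To our knowledge, no approximation scheme was known for either objective for any $r\ge2$. The first scheme enumerates bags of jobs on a single scale. The second extends the dynamic program over scales of Buchem et al. [APPROX 2024] to scales that are only partially ordered.

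## 1 Introduction

Bhaskara, Krishnaswamy, Talwar, and Wieder [BKTW13] proposed to measure how unrelated a set of machines is by the rank of its processing times. In their model, job $j$ has a vector $x_j\in\mathbb Q_{\ge0}^r$, machine $i$ has a vector $w_i\in\mathbb Q_{\ge0}^r$, and the processing time is $p_{ij}=\langle w_i,x_j\rangle$. The coordinates may stand for resources such as computation and memory traffic. The model also describes dividing goods among agents who care about a few features of a good, each with their own weights. The case $r=1$ is that of uniformly related machines, while unbounded $r$ gives arbitrary unrelated machines.

That work and its successors concern the makespan. There is a polynomial-time approximation scheme (PTAS) for $r=1$ [HS88], and Bhaskara et al. gave a quasi-polynomial scheme for $r=2$. For $r=3$, the problem is APX-hard [CMYZ17], and no ratio below $3/2$ is possible unless $\mathrm P=\mathrm{NP}$ [MPR22].

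We consider the opposite classic objective, maximizing the minimum load, known as the Santa Claus problem [BS06]. It has approximation schemes for $r=1$ [AE98, ES04] and for a constant number of machine types [JM19]. Already for $r=2$, however, there can be arbitrarily many types. As far as we know, the question has remained open for every $r\ge2$: we are aware of no approximation scheme, even a quasi-polynomial one, and of no hardness result that excludes one. We answer it by giving a PTAS for every fixed $r$. We obtain the same for the Nash welfare, the other standard fairness objective.

### 1.1 Our Contribution and Techniques

Throughout, the vectors $x_j$ and $w_i$ are part of the input. We begin with the simpler objective.

**Theorem 1.** *For every fixed $r$, there is a PTAS for maximizing the geometric mean of the machine loads.*

In an optimal schedule, every machine either gets almost all of its load from one job or gets a job set that lives on one common scale $\alpha\in\mathbb R^r_{\ge0}$. We describe the latter sets by constantly many *bags*, each holding one large job or a prescribed volume of small jobs. Only constantly many descriptions occur, so we can guess their multiplicities and finish with a linear program.

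Our main result needs many scales at once.

**Theorem 2.** *For every fixed $r$, there is a PTAS for maximizing the minimum machine load.*

The starting point is the dynamic program (DP) that Buchem, Eberle, Kasuya Rosado, Schewior, and Wiese [BEK+24] designed for the Santa Claus objective on a stochastic number of identical machines. They process sizes from large to small and separate three regimes:

- Objects far above the current scale each cover a machine alone.
- Objects near the current scale are enumerated.
- Objects far below it matter only through their volume.

Their DP therefore remembers just constantly many numbers: how many jobs of each nearby size, and how much volume of smaller jobs, are still owed to larger bags. We keep this design, and our *backlog* generalizes these numbers. Two obstacles appear when $r\ge2$.

First, there is no order in which to process the scales. One job can be huge for machine $i$ and negligible for machine $i'$, while another is the reverse. We show that a suitable solution supplies its own order. Consider a schedule that covers all machines with as few jobs as possible. If part of one machine's job set covers a second machine, part of whose set covers a third, and so on around a cycle, then rotating these parts saves a job. The absence of such cycles yields a decreasing chain $\alpha^1\ge\alpha^2\ge\cdots$ of scales along which all jobs and machines can be arranged. The DP finds the chain as it goes. The makespan has no such structure: there, a job that is far too large for a machine is forbidden on it, which lets one encode assignment restrictions.

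Second, volume is now a vector. A small job can be useful in several coordinates at once, and different machines need different proportions. The DP cannot afford one counter per proportion. However, if two machines are both waiting for small jobs, and they need very different proportions of the same coordinates, then they can trade and again save a job. So only constantly many counters are nonzero at any time.

Rescaling $w_i$ does not change $r$, so Theorem 2 also handles individual targets. Given attainable targets $T_i$, we find a schedule with loads at least $(1-\varepsilon)T_i$.

The theorems cannot be strengthened in two natural ways unless $\mathrm P=\mathrm{NP}$. There is no fully polynomial scheme, since both problems contain 3-Partition for $r=1$. There is no PTAS for unbounded $r$ [BD05, Lee17]. The exponent of our running time depends on both $r$ and $\varepsilon$.

### 1.2 Further Related Work

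For general unrelated machines, the Santa Claus problem is NP-hard to approximate below $2$ [BD05]. Polynomial-time algorithms achieve the ratios $\tilde O(\sqrt m)$ [AS10] and $\tilde O(n^c)$ for any constant $c>0$ [CCK09]. Identical machines admit a PTAS [Woe97]. With assignment restrictions given by intervals or by two resources, there is none unless $\mathrm P=\mathrm{NP}$ [MJ20]. For the makespan, such restrictions can be simulated in low rank [MJ20]. Theorem 2 shows that this fails for the Santa Claus objective, unless $\mathrm P=\mathrm{NP}$.

The Nash welfare admits constant-factor approximations [CG18, BKV18], and PTASs for identical agents [NR14] and for few agent types [NR20]. The schemes of Buchem et al. were made efficient by Epstein and Levin [EL25].

Several of our tools are borrowed. Treating small jobs as a volume while sweeping over sizes goes back to [HS88]. The rounding in Lemma 3 is the technique of Shmoys and Tardos [ST93], and guessing configurations before solving a linear program is standard for few machine types [JM19]. The transfer in Lemma 4 is in the spirit of [CKM+19]. The rotation in Lemma 5 resembles envy-cycle elimination [LMMS04].

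## 2 Preliminaries

We are given a set $J$ of $n$ jobs and a set $M$ of $m$ machines. For $S\subseteq J$, write $x(S)=\sum_{j\in S}x_j$ and $p_i(S)=\langle w_i,x(S)\rangle$. A *schedule* consists of disjoint sets $(S_i)_{i\in M}$, and $p_i(S_i)$ is the *load* of machine $i$. Jobs may stay unassigned, since adding them later does no harm. We assume that the pairs with $p_{ij}>0$ contain a matching that covers $M$; otherwise both optima are $0$.

Vectors are compared coordinatewise, and logarithms without a base are binary. We assume that $1/\varepsilon\ge10$ is an integer. A *constant* depends only on $r$ and $\varepsilon$. The proofs of all lemmas are in the appendix.

**Round vectors.** A number is *round* if it is $0$ or has the form $a2^k$ with $k\in\mathbb Z$ and $a\in\{1/\varepsilon,\dots,2/\varepsilon-1\}$. For $s>0$ and $F\ge1$, the interval $[s,Fs]$ contains at most $(1+\log F)/\varepsilon$ round numbers. We round every entry of every $x_j$ down, losing a factor of at most $1+\varepsilon$. From now on, all $x_j$ are round.

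Two nonzero round vectors have the same *direction* if they differ by a factor $2^k$ with $k\in\mathbb Z$. Such a vector $y$ is *$F$-balanced for $i$* if $0<w_{id}y_d\le F\,w_{id'}y_{d'}$ for all $d,d'$ in its support. We set
$$
\Gamma(F)=\Big\lceil\big(\tfrac2\varepsilon(1+2\log F)\big)^r\Big\rceil,\qquad 
\kappa=\frac\varepsilon r,\qquad 
\eta=\frac{\varepsilon}{\Gamma(1/\kappa)},\qquad 
\delta=\frac{\varepsilon\kappa\eta}6 .
$$

If $p_{ij}>0$, the *core* $y_{ij}$ is obtained from $x_j$ by setting to zero every coordinate $d$ with $w_{id}x_{jd}<\kappa p_{ij}$. The core is $(1/\kappa)$-balanced for $i$, and $\langle w_i,y_{ij}\rangle\ge(1-\varepsilon)p_{ij}$.

**Bags and configurations.** Let $x_{\min}$ and $x_{\max}$ be the smallest and largest positive entries of the job vectors. Let $\mathcal Y$ be the set of nonzero round vectors whose nonzero entries lie in $[x_{\min},n\,x_{\max}]$. A *bag* is a pair $\beta=(y,\mathrm{solid})$ or $\beta=(y,\mathrm{sand})$ with $y\in\mathcal Y$. Job $j$ *contributes*
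$$
\lambda_j(y,\mathrm{solid})=\begin{cases}1&\text{if }x_j\ge y,\\0&\text{otherwise,}\end{cases}
\qquad
\lambda_j(y,\mathrm{sand})=\max\{\lambda\in[0,1]:\lambda y\le x_j\}.
$$
In both cases, $x_j\ge\lambda_j(\beta)\,y$.

A *configuration* $K$ is a multiset of at most $2/\eta$ bags, and $K(\beta)$ denotes the multiplicity of $\beta$. Its *guaranteed size* is
$$
x(K)=\sum_{y\in\mathcal Y}\Big(K(y,\mathrm{solid})+\max\{0,K(y,\mathrm{sand})-1\}\Big)\,y ,
$$
and we write $p_i(K)=\langle w_i,x(K)\rangle$. The subtracted bag will pay for rounding. Both $\mathcal Y$ and the set $\mathcal K$ of all configurations have polynomial size.

A bag with vector $y$ is *near* $\alpha\in\mathbb R_{\ge0}^r$ if every nonzero entry of $y$ satisfies $\delta\alpha_d\le y_d\le\alpha_d$.

**Lemma 1.**

*(a) The vectors that are $F$-balanced for a given machine have at most $\Gamma(F)$ directions.*

*(b) There is a constant $C_0$ such that, for every $\alpha$, at most $C_0$ bags are near $\alpha$, and at most $C_0$ configurations contain only bags near $\alpha$.*

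**The canonical configuration.** Let $S$ be a nonempty set of jobs with $p_{ij}>0$ for all $j\in S$, and let $t=p_i(S)$. A job $j\in S$ is *large* if $\langle w_i,y_{ij}\rangle>\eta t$. It is *negligible* if $\langle w_i,y_{ij}\rangle\le\eta t/n$, and *small* otherwise.

We partition the small jobs into *groups* by the direction of their cores. For a group $U$, let $y_U$ be the vector of that direction with $\eta t/2<\langle w_i,y_U\rangle\le\eta t$. Each $j\in U$ has $y_{ij}=\mu_jy_U$, where $\mu_j$ is a power of two with $1/n<\mu_j\le1$. Write $\mu(U)=\sum_{j\in U}\mu_j$ and
$$
h_U=\max\{0,\lfloor\mu(U)\rfloor-1\}.
$$
The *canonical configuration* of $S$ on $i$ has one bag $(y_{ij},\mathrm{solid})$ for each large job $j$, and $h_U$ bags $(y_U,\mathrm{sand})$ for each group $U$.

**Lemma 2.** *The canonical configuration $K$ belongs to $\mathcal K$ and satisfies $p_i(K)\ge(1-5\varepsilon)t$. The vector $y$ of each of its bags satisfies*

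*(a) $w_{id}y_d\ge\kappa\eta t/2$ for all $d$ in the support of $y$, and*

*(b) $y\le x_j$ for some $j\in S$, or $y\le x(S)/2$.*

**A linear program.** Suppose we have decided to provide $a_K\in\mathbb N_0$ copies of each configuration $K$. Every machine picks one *option* $o\in J\cup\mathcal K$, that is, a single job or a configuration. For a job $j$, we write $p_i(j)=p_{ij}$. The program $\mathrm{LP}(a)$ has nonnegative variables $z_{io}$ and $z_{j\beta}$ and the constraints
$$
\begin{aligned}
\textstyle\sum_o z_{io}&=1&&\text{for all machines } i, &&(1)\\
\textstyle\sum_i z_{iK}&\le a_K&&\text{for all configurations } K,&&(2)\\
\textstyle\sum_i z_{ij}+\sum_\beta z_{j\beta}&\le1&&\text{for all jobs } j,&&(3)\\
\textstyle\sum_j\lambda_j(\beta)z_{j\beta}&\ge\textstyle\sum_Ka_KK(\beta)&&\text{for all bags }\beta.&&(4)
\end{aligned}
$$

**Lemma 3.** *Let $z$ be feasible for $\mathrm{LP}(a)$, and let $c_{io}$ be rational weights. In time polynomial in the size of the instance, $z$, $c$, and in $\sum_Ka_K$, we can compute a schedule $(S_i)$ and options $o(i)$ such that*
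$$
z_{i,o(i)}>0\ \text{ and }\ p_i(S_i)\ge p_i(o(i))\ \text{ for all } i,\qquad \sum_ic_{i,o(i)}\ge\sum_{i,o}c_{io}z_{io}.
$$

## 3 Maximizing the Nash welfare

In this section, the objective is $\big(\prod_ip_i(S_i)\big)^{1/m}$. One scale turns out to be enough.

### 3.1 Algorithm

The algorithm enumerates all vectors $a\in\{0,\dots,m\}^{\mathcal K}$ with at most $C_0$ nonzero entries. For each of them, it maximizes $\sum_{i,o}c_{io}z_{io}$ over $\mathrm{LP}(a)$. Here only pairs with $p_i(o)>0$ get a variable, and $c_{io}=\lfloor\log_{1+\varepsilon}p_i(o)\rfloor$. It applies Lemma 3 to the best solution found.

### 3.2 Analysis

Fix an optimal schedule $(S_i)$ with loads $t_i>0$, and remove from each $S_i$ the jobs with $p_{ij}=0$. Call machine $i$ *spread* if $p_{ij}<(1-\varepsilon)t_i$ for all $j\in S_i$. A spread machine can give away a constant fraction of its job set and keep a constant fraction of its load. By optimality, its jobs cannot be worth much more to another machine than that machine's own load. This forces all spread machines onto one scale.

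**Lemma 4.** *There is a vector $\alpha$ such that all bags in the canonical configurations of the spread machines are near $\alpha$.*

**Proof of Theorem 1.** Let $a_K$ be the number of spread machines with canonical configuration $K$. By Lemmas 1 and 4, the algorithm considers this vector.

We construct a solution of $\mathrm{LP}(a)$. A spread machine picks its canonical configuration. Each of its large jobs is assigned to $(y_{ij},\mathrm{solid})$. Each job of a group $U$ with $h_U\ge1$ is assigned to $(y_U,\mathrm{sand})$, where it contributes at least $\mu_j$. Every other machine picks its most valuable job. This satisfies (1)–(4), and by Lemma 2 the option of each machine $i$ has value at least $(1-5\varepsilon)t_i$.

By Lemma 3, the product of the computed loads is at least $\prod_i\frac{1-5\varepsilon}{1+\varepsilon}t_i$. With the initial rounding, we obtain at least $(1-5\varepsilon)/(1+\varepsilon)^2$ times the optimum. There are at most $(1+m|\mathcal K|)^{C_0}$ guesses, so the running time is polynomial. ∎

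## 4 Maximizing the minimum machine load

We guess a target value and scale the vectors $w_i$ so that it equals $1$. Assuming that some schedule has all loads at least $1$, we compute one with all loads at least $1-5\varepsilon$.

### A chain of scales

Job $j$ *dominates* machine $i$ if $w_{id}x_{jd}\ge1$ for some $d$. In a given schedule, a machine is *trivial* if one of its jobs dominates it, and *regular* otherwise.

Among the schedules with all loads at least $1$, consider those that assign the fewest jobs. Among these, fix one, $(S_i)$, with the fewest regular machines. Every trivial machine then has exactly one job, and $p_{ij}>0$ for all $j\in S_i$. For a regular machine $i$, let $K_i$ be the canonical configuration of $S_i$.

For $\alpha\in\mathbb R_{\ge0}^r$, define
$$
J(\alpha)=\{j:x_j\le\alpha\},\qquad M(\alpha)=\{i:w_{id}\alpha_d\ge1\text{ for some }d\}.
$$
These are the jobs and machines below the scale $\alpha$. A *cut* is a pair $(J(\alpha),M(\alpha))$ or one of the pairs $(J,M)$ and $(\emptyset,\emptyset)$.

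Rounding $\alpha_d$ down to the nearest value in $\{0\}\cup\{x_{jd}:j\in J\}\cup\{1/w_{id}:i\in M,\ w_{id}>0\}$ changes neither set. Hence there are at most $(n+m+1)^r+2$ cuts, and we can list them.

**Lemma 5.** *There are $R\ge0$ and vectors $\alpha^1\ge\dots\ge\alpha^R$ with the following property. Let $(J_0,M_0)=(J,M)$, let $(J_\ell,M_\ell)=(J(\alpha^\ell),M(\alpha^\ell))$ for $1\le \ell\le R$, and let $(J_{R+1},M_{R+1})=(\emptyset,\emptyset)$. Then, for every $\ell\in\{1,\dots,R+1\}$ and every $i\in M_{\ell-1}\setminus M_\ell$:*

*(a) If $i$ is trivial, its job lies in $J_{\ell-1}\setminus J_\ell$.*

*(b) If $i$ is regular, then $\ell\le R$, $S_i\subseteq J_\ell$, and $x(S_i)\le2\alpha^\ell$.*

**Algorithmic overview.** The DP walks through a decreasing sequence of cuts. In each step, it processes the jobs and machines that lie between two consecutive cuts. A machine either receives one of these jobs or is promised a configuration. The remaining jobs of the step fill bags that were promised earlier. The DP records only how many bags of each kind are still unfilled. When the scale drops below a sand bag, that bag is split into two of half the size. In this way, old promises of the same direction merge into one counter.

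### 4.1 Algorithm

Let $\bar n$ be the smallest power of two that is at least $n$, and set
$$
F=\frac{8r}{(\kappa\eta)^2},\qquad C=C_0+2^r\,\Gamma(F/\kappa).
$$

**DP cells.** A *backlog* is a function $b$ that maps each bag to an integer multiple of $1/\bar n$ in $[0,n]$ and has at most $C$ nonzero values. A *cell* $(J',M',b)$ consists of a cut and a backlog. It expresses that the jobs $J'$ and the machines $M'$ are unprocessed, and that $b(\beta)$ bags $\beta$ still have to be filled.

**Guessing phase.** From a cell $(J',M',b)$, we guess a next cell $(J'',M'',b')$ with $J''\subseteq J'$ and $M''\subseteq M'$. We also guess a vector $a\in\{0,\dots,m\}^{\mathcal K}$ with at most $C$ nonzero entries.

**Evaluation phase.** We test the guess with a linear program in the following nonnegative variables:

- $z_{io}$ for $i\in M'\setminus M''$ and $o\in(J'\setminus J'')\cup\mathcal K$ with $p_i(o)\ge1-5\varepsilon$;
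- $z_{j\beta}$ for $j\in J'\setminus J''$ and all bags $\beta$;
- $u_y$ for $y\in\mathcal Y$ with $y/2\in\mathcal Y$, the amount of bags $(y,\mathrm{sand})$ that is split in half.

All other variables are read as $0$. We impose (1) for $i\in M'\setminus M''$, as well as (2) and (3). Instead of (4), we require for every bag $\beta$ that
$$
\sum_j\lambda_j(\beta)z_{j\beta}+b'(\beta)+\Delta(\beta)\ \ge\ b(\beta)+\sum_Ka_KK(\beta),\tag{5}
$$
where $\Delta(y,\mathrm{solid})=0$ and $\Delta(y,\mathrm{sand})=u_y-2u_{2y}$.

If the program is feasible for some $a$, there is a *transition* from $(J',M',b)$ to $(J'',M'',b')$. The DP searches for a path of transitions from $(J,M,0)$ to $(\emptyset,\emptyset,0)$.

### 4.2 Analysis

We first show that every such path is useful. When we add up its linear programs, the backlogs cancel and we essentially obtain a solution of $\mathrm{LP}(a)$.

**Lemma 6.** *From a path of transitions from $(J,M,0)$ to $(\emptyset,\emptyset,0)$, we can compute in polynomial time a schedule with all loads at least $1-5\varepsilon$.*

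It remains to show that a path exists. We follow the cuts of Lemma 5. Let $U$ be a group of a regular machine $i\notin M_\ell$. Its *deficit* at $\ell$ is
$$
g_\ell(U)=\max\{0,\ h_U-\mu(U\setminus J_\ell)\},
$$
and $U$ is *open at $\ell$* if $g_\ell(U)>0$. Open groups exist only for $1\le\ell\le R$. They may stem from many different scales. The following lemma is what keeps the backlog small.

**Lemma 7.** *For every $\ell$, the vectors $y_U$ of the groups open at $\ell$ have at most $2^r\,\Gamma(F/\kappa)$ directions.*

An open group $U$ contains a job $j\in J_\ell$, and this job satisfies $\mu_jy_U\le x_j\le\alpha^\ell$. So there is a smallest integer $k_\ell(U)\ge0$ with $2^{-k_\ell(U)}y_U\le\alpha^\ell$, and
$$
2^{k_\ell(U)}\mu_j\le1\qquad\text{for all }j\in U\cap J_\ell.\tag{6}
$$
We define $b_\ell$ by adding up the following terms over all regular machines $i\notin M_\ell$:

- Every large job $j\in S_i\cap J_\ell$ adds $1$ to $b_\ell(y_{ij},\mathrm{solid})$.
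- Every group $U$ of $i$ that is open at $\ell$ adds $2^kg_\ell(U)$ to $b_\ell(2^{-k}y_U,\mathrm{sand})$, where $k=k_\ell(U)$.

Note that $b_0=b_{R+1}=0$.

**Lemma 8.** *Every $b_\ell$ is a backlog.*

**Lemma 9.** *For $1\le\ell\le R+1$, there is a transition from $(J_{\ell-1},M_{\ell-1},b_{\ell-1})$ to $(J_\ell,M_\ell,b_\ell)$.*

**Proof of Theorem 2.** Let $P$ be the largest number such that the pairs with $p_{ij}\ge P$ contain a matching that covers $M$. The optimum lies in $[P,nP]$, since the most valuable jobs of the machines in an optimal schedule form such a matching. We run the DP for every target $T=P(1+\varepsilon)^k\le nP$ with $k\in\mathbb N_0$, and return the best schedule found.

Consider the largest such $T$ that does not exceed the optimum. By Lemmas 8 and 9, the DP finds a path. By Lemma 6, we obtain loads of at least $(1-5\varepsilon)T$. With the initial rounding, this is at least $(1-5\varepsilon)/(1+\varepsilon)^2$ times the optimum.

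There are at most $\big((n+m+1)^r+2\big)(1+2|\mathcal Y|n\bar n)^C$ cells and at most $(1+m|\mathcal K|)^C$ vectors $a$. Each guess is tested by a linear program of polynomial size. Hence the running time is polynomial. ∎

## 5 Conclusion

For every fixed dimension $r$, both the minimum load and the Nash welfare admit a PTAS. This separates covering from makespan minimization for all $r\ge3$, unless $\mathrm P=\mathrm{NP}$.

We leave two questions open. The first is whether the exponent of the running time can be made independent of $\varepsilon$. The second concerns nonnegative matrices of bounded rank that have no nonnegative factorization of bounded dimension. Our proofs use nonnegative coordinates and do not cover them. The distinction only arises from rank three on, since a nonnegative matrix of rank two has a nonnegative factorization with $r=2$ [CR93].

## A Proofs for Section 2

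### A.1 Proof of Lemma 1

(a) There are fewer than $2^r$ supports. Fix one, and let $d$ be its first coordinate. Each direction has exactly one representative with $y_d\in[1,2)$, which leaves $1/\varepsilon$ choices for $y_d$. Given $y_d$, every other nonzero entry lies in an interval whose endpoints differ by a factor $F^2$. It therefore has at most $(1+2\log F)/\varepsilon$ possible values. The product of these bounds is at most $\Gamma(F)$.

(b) Each entry of a bag near $\alpha$ is zero or one of at most $(1+\log(1/\delta))/\varepsilon$ round numbers. So the number of such bags is bounded by a constant $N$. They form at most $C_0:=(N+1)^{2/\eta}$ configurations, and $N\le C_0$. ∎

### A.2 Proof of Lemma 2

Every bag vector $y$ of $K$ is a positive multiple of a core and satisfies $\langle w_i,y\rangle>\eta t/2$. On the support of a core, we have $w_{id}x_{jd}\ge\kappa p_{ij}\ge\kappa\langle w_i,y_{ij}\rangle$. After scaling, this gives $w_{id}y_d\ge\kappa\langle w_i,y\rangle\ge\kappa\eta t/2$, which is (a).

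A solid bag has $y=y_{ij}\le x_j$. If $h_U\ge1$, then $\mu(U)\ge2$, so $2y_U\le\sum_{j\in U}y_{ij}\le x(S)$. This proves (b).

Each bag vector is at least a core with the same support and at most $x(S)$, so it lies in $\mathcal Y$. The bag vectors, counted with multiplicity, sum to at most $x(S)$. Each has value more than $\eta t/2$, so there are at most $2/\eta$ of them. Hence $K\in\mathcal K$.

We now compare $p_i(K)$ with $t$. Passing to cores loses at most $\varepsilon t$. Dropping the negligible jobs loses at most $\eta t\le\varepsilon t$. Each group has $\max\{0,h_U-1\}\ge\mu(U)-3$ and thus loses at most $3\eta t$. By Lemma 1(a), there are at most $\Gamma(1/\kappa)$ groups, so together they lose at most $3\varepsilon t$. ∎

### A.3 Proof of Lemma 3

Create $a_K$ copies of each configuration $K$, and let $A(\beta)=\sum_Ka_KK(\beta)$.

Consider one copy of $K$ and a bag $\beta$ with vector $y$ and $h:=K(\beta)\ge1$. Give this pair the mass $hz_{j\beta}/A(\beta)$ of each job $j$ with $\lambda_j(\beta)>0$. Over all copies, this uses at most $z_{j\beta}$ of job $j$. Call the sum of $\lambda_j(\beta)$ times mass the *contribution*. By (4), the pair receives a contribution of at least $h$.

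Line up these masses by non-increasing $\lambda_j(\beta)$, and cut the line into pieces of mass $1$. The last piece may be incomplete. Suppose we pick distinct jobs, one occurring in each complete piece.

- If $\beta$ is solid, there are at least $h$ complete pieces, so the picked jobs sum to at least $hy$.
- If $\beta$ is sand, the value $\lambda_j(\beta)$ of the job picked from a piece is at least the contribution of the next piece. The first piece contributes at most $1$. So the picked values $\lambda_j(\beta)$ sum to at least $h-1$, and the picked jobs sum to at least $(h-1)y$.

Now form a bipartite graph. Its left side consists of the machines and all complete pieces. Its right side consists of the jobs and the copies of configurations. We join a piece to its jobs with their masses. We join machine $i$ to job $j$ with value $z_{ij}$, and to each copy of $K$ with value $z_{iK}/a_K$. Edges of value zero are omitted.

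By (1)–(3), this is a fractional matching that saturates the left side. Give the edges at machines the weights $c_{io}$ and all other edges weight zero. The bipartite matching polytope is integral, so we can compute an integral matching that saturates the left side and has at least the same weight.

A machine matched to a job receives that job. A machine matched to a copy of $K$ receives the jobs matched to the pieces of that copy. These jobs sum to at least $x(K)$. ∎

## B Proof for Section 3

### B.1 Proof of Lemma 4

Let $i$ be spread. Order $S_i$ arbitrarily and split it into three parts: the longest prefix of load at most $t_i/2$, the next job, and the rest. Each part $W$ has $p_i(W)\le(1-\varepsilon)t_i$.

Moving $W$ to a machine $i'\ne i$ multiplies the product of the loads by at least $\varepsilon\,(1+p_{i'}(W)/t_{i'})$. By optimality, $p_{i'}(W)\le t_{i'}/\varepsilon$. Hence $p_{i'}(S_i)\le3t_{i'}/\varepsilon$. This bound also holds for $i'=i$.

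Let $\alpha$ be the coordinatewise maximum of $x(S_i)$ over the spread machines. Then $w_{id}\alpha_d\le3t_i/\varepsilon$ for all $i$ and $d$. Let $y$ be the vector of a bag of a spread machine $i$. Lemma 2 gives $y\le x(S_i)\le\alpha$. On the support of $y$, it also gives
$$
y_d\ge\frac{\kappa\eta t_i}{2w_{id}}\ge\frac{\varepsilon\kappa\eta}6\,\alpha_d=\delta\alpha_d .\qquad∎
$$

## C Proofs for Section 4

### C.1 Proof of Lemma 5

If $|S_i|=1$, call $S_i$ itself *releasable*. If $|S_i|\ge2$, call its proper subsets releasable. Let $\sigma_i$ be the coordinatewise maximum of $x(W)$ over the releasable sets $W\subseteq S_i$. Then
$$
x_j\le\sigma_i\ \text{ for all }j\in S_i,\qquad x(S_i)\le2\sigma_i.\tag{7}
$$
For the second inequality with $|S_i|\ge2$, remove the job that is smallest in the coordinate considered.

Draw an arc $i\to i'$ if $w_{i'd}\sigma_{id}\ge1$ for some $d$. Loops are allowed. For such an arc, some releasable subset of $S_i$ gives $i'$ a load of at least $1$.

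We claim that no directed cycle contains a regular machine. Otherwise, take a simple cycle through one. Replace the job set of each machine on the cycle by the corresponding releasable subset of its predecessor. All loads remain at least $1$. If some machine on the cycle had two or more jobs, the new schedule assigns fewer jobs. If not, it assigns the same number of jobs, and all machines on the cycle are now trivial. Both cases contradict the choice of $(S_i)$.

We can therefore number the regular machines $i_1,\dots,i_R$ so that a nonempty path from $i_s$ to $i_{s'}$ exists only if $s<s'$. Let $Z_\ell$ consist of $i_\ell,\dots,i_R$ and all machines reachable from them. Let $\alpha^\ell$ be the coordinatewise maximum of $\sigma_i$ over $i\in Z_\ell$. Since the sets $Z_\ell$ shrink, we have $\alpha^1\ge\dots\ge\alpha^R$.

For $1\le\ell\le R$, the set $M_\ell=M(\alpha^\ell)$ consists exactly of the heads of arcs whose tails lie in $Z_\ell$. This has two consequences. First, $M_\ell\subseteq Z_\ell$. Second, $i_\ell\notin M_\ell$, since otherwise there would be a nonempty path to $i_\ell$ from some $i_s$ with $s\ge\ell$.

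Now let $i\in M_{\ell-1}\setminus M_\ell$.

(a) Let $i$ be trivial with job $j$. If $\ell=1$, then $j\in J_0$. If $\ell\ge2$, then $i\in Z_{\ell-1}$, so $x_j=\sigma_i\le\alpha^{\ell-1}$ and $j\in J_{\ell-1}$. If $j$ were in $J_\ell$, then $\ell\le R$ and $x_j\le\alpha^\ell$. Since $j$ dominates $i$, this would give $i\in M_\ell$, a contradiction.

(b) Let $i=i_s$. Since $i\notin M_s$ and $i\in M_{\ell-1}$, we have $\ell\le s\le R$. Thus $\sigma_i\le\alpha^s\le\alpha^\ell$, and (7) completes the proof. ∎

### C.2 Proof of Lemma 6

We may assume that the path is simple, so it has polynomial length. Sum the vectors $a$, $z$, and $u$ over its transitions, and denote the sums by the same letters. The sets $M'\setminus M''$ of the transitions partition $M$, and the sets $J'\setminus J''$ partition $J$. Hence the sums satisfy (1)–(3).

Write $L(\beta)=\sum_j\lambda_j(\beta)z_{j\beta}$ and $A(\beta)=\sum_Ka_KK(\beta)$. The backlogs cancel when we sum (5). This gives (4) for solid bags, and
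$$
L(y,\mathrm{sand})+u_y\ge A(y,\mathrm{sand})+2u_{2y}\qquad\text{for all }y\in\mathcal Y.
$$

We remove the splits by processing the vectors $y\in\mathcal Y$ in order of non-decreasing $\ell_1$-norm. We ensure that, immediately after $y$ is processed,
$$
L(y,\mathrm{sand})\ge A(y,\mathrm{sand})+2u_{2y}.
$$
If $u_y=0$, this already holds. Otherwise, $y/2$ has been processed, and $(y/2,\mathrm{sand})$ has a surplus of at least $2u_y$. Move job masses that contribute exactly $2u_y$ from $(y/2,\mathrm{sand})$ to $(y,\mathrm{sand})$. Since $\lambda_j(y,\mathrm{sand})\ge\frac12\lambda_j(y/2,\mathrm{sand})$, they contribute at least $u_y$ there. The bag $(y/2,\mathrm{sand})$ still satisfies (4) and is not changed again.

At the end, $z$ is feasible for $\mathrm{LP}(a)$, and $z_{io}>0$ only if $p_i(o)\ge1-5\varepsilon$. Lemma 3 with zero weights gives the schedule. ∎

### C.3 Proof of Lemma 7

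Let $U$ be a group of machine $i$ that is open at $\ell$, and let $V=U\cap J_\ell$. Then
$$
\mu(V)=\mu(U)-\mu(U\setminus J_\ell)>\mu(U)-h_U\ge1 .
$$
Hence $|V|\ge2$. Since the load of $i$ is at least $1$, we also have $p_i(V)\ge\mu(V)\langle w_i,y_U\rangle>\eta/2$.

Let $U'$ be another group open at $\ell$, belonging to machine $i'$, such that $y_U$ and $y_{U'}$ have the same support $D$. Let $V'=U'\cap J_\ell$, so that $|V'|\ge2$ and $p_{i'}(V')>\eta/2$. Both $w_i$ and $w_{i'}$ are positive on $D$. Let $\rho_{\max}$ and $\rho_{\min}$ be the largest and smallest of the ratios $w_{i'd}/w_{id}$ for $d\in D$. We claim that
$$
\rho_{\max}/\rho_{\min}\le F.\tag{8}
$$

Suppose not. Then $i\ne i'$, and $\rho_{\max}>\sqrt F$ or $1/\rho_{\min}>\sqrt F$. Exchanging the roles of the two groups inverts all ratios, so we may assume $\rho_{\max}>\sqrt F$. Every job of $V$ has $w_{id}x_{jd}\ge\kappa p_{ij}$ for all $d\in D$, and the same holds for $V'$ and $i'$. Using the coordinates that attain $\rho_{\max}$ and $\rho_{\min}$, we get
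$$
p_{i'j}\ge\kappa\rho_{\max}\,p_{ij}\quad(j\in V),\qquad
p_{ij}\ge\frac{\kappa}{\rho_{\min}}\,p_{i'j}\quad(j\in V').
$$

In particular, $p_{i'}(V)\ge\kappa\sqrt F\,\eta/2\ge1$. Let $W\subseteq V$ be inclusion-minimal with $p_{i'}(W)\ge1$. Since $i'\notin M_\ell$, each job of $J_\ell$ has $p_{i'j}\le\langle w_{i'},\alpha^\ell\rangle<r$. Thus $p_{i'}(W)<1+r\le2r$, and
$$
p_i(W)<\frac{2r}{\kappa\rho_{\max}}.
$$

Let $W'$ be $V'$ without its job of least value to $i$. Since $|V'|\ge2$,
$$
p_i(W')\ge\frac{p_i(V')}2\ge\frac{\kappa\eta}{4\rho_{\min}}\ge\frac{\kappa\eta F}{4\rho_{\max}}\ge\frac{2r}{\kappa\rho_{\max}}>p_i(W).
$$
Give machine $i'$ the set $W$, and give machine $i$ the set $(S_i\setminus W)\cup W'$. Both loads are at least $1$. The two machines now hold $|S_i|+|W'|<|S_i|+|S_{i'}|$ jobs, which contradicts the choice of the schedule. This proves (8).

For each support $D$ that occurs, fix one machine $i$ that has an open group with this support. For any open group $U'$ with support $D$, the vector $y_{U'}$ is $(1/\kappa)$-balanced for its own machine. By (8), it is $(F/\kappa)$-balanced for $i$. Lemma 1(a) allows at most $\Gamma(F/\kappa)$ such directions, and there are fewer than $2^r$ supports. ∎

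### C.4 Proof of Lemma 8

We may assume $1\le\ell\le R$.

**Vectors.** Let $U$ be open, and let $0\le s\le k_\ell(U)$. By (6), the vector $2^{-s}y_U$ lies between a core of the same support and $y_U$. Hence it belongs to $\mathcal Y$.

**Values.** Each $\mu_j$ is a power of two greater than $1/n$, and so a multiple of $1/\bar n$. Therefore all values of $b_\ell$ are multiples of $1/\bar n$. A large job adds $1$. By (6), an open group with $k=k_\ell(U)$ adds
$$
2^kg_\ell(U)\le2^k\mu(U\cap J_\ell)\le|U|.
$$
So no value exceeds $n$.

**Support.** Consider a term that comes from a large job, or from a group with $k_\ell(U)=0$. Its vector $y$ is at most $\alpha^\ell$ and occurs in $K_i$ for a machine $i\notin M_\ell$. We have $w_{id}\alpha^\ell_d<1$ for all $d$, and the load of $i$ is at least $1$. So Lemma 2(a) gives
$$
y_d\ge\frac{\kappa\eta}{2w_{id}}\ge\delta\alpha_d^\ell\qquad\text{on the support of }y.\tag{9}
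$$
These bags are near $\alpha^\ell$, so there are at most $C_0$ of them.

If $k_\ell(U)\ge1$, then $2^{-k_\ell(U)}y_U$ is the largest vector of its direction that is at most $\alpha^\ell$. It is thus determined by the direction alone. By Lemma 7, there are at most $2^r\Gamma(F/\kappa)$ such bags. In total, $b_\ell$ has at most $C$ nonzero values. ∎

### C.5 Proof of Lemma 9

Call the machines in $M_{\ell-1}\setminus M_\ell$ *new* and the machines outside $M_{\ell-1}$ *old*.

**The guess.** Let $a_K$ be the number of new regular machines with $K_i=K$. By Lemma 5(b) and Lemma 2(b), every bag vector of such a machine is at most $\alpha^\ell$. It also satisfies (9), so the bag is near $\alpha^\ell$. By Lemma 1(b), the vector $a$ has at most $C_0\le C$ nonzero entries.

**Options.** A new trivial machine picks its job, which lies in $J_{\ell-1}\setminus J_\ell$ by Lemma 5(a). A new regular machine picks $K_i$, and $p_i(K_i)\ge1-5\varepsilon$ by Lemma 2. This gives (1) and (2). Below, we assign to bags only jobs of old regular machines, each at most once. Hence (3) holds as well.

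**Constraint (5).** Both sides of (5) will be sums of terms that belong to individual new machines, large jobs, and groups. We verify the inequality for each of these separately.

*A new regular machine $i$.* We have $S_i\subseteq J_\ell$. So every group with $h_U\ge1$ has $g_\ell(U)=h_U$, and $k_\ell(U)=0$ because $y_U\le\alpha^\ell$. The machine adds exactly $K_i(\beta)$ to $b_\ell(\beta)$. This matches its term on the right-hand side.

*A large job $j\in J_{\ell-1}$ of an old regular machine $i$.* It adds $1$ to $b_{\ell-1}(\beta)$ for $\beta=(y_{ij},\mathrm{solid})$. If $j\in J_\ell$, it adds $1$ to $b_\ell(\beta)$ too. Otherwise, we set $z_{j\beta}=1$, which contributes $1$.

*A group $U$ of an old regular machine.* If $U$ is not open at $\ell-1$, it is not open at $\ell$ either, and there is nothing to check. Otherwise, let $k=k_{\ell-1}(U)$, $g=g_{\ell-1}(U)$, and $g'=g_\ell(U)$. The group adds $2^kg$ to the right-hand side for $\beta=(2^{-k}y_U,\mathrm{sand})$.

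Set $z_{j\beta}=1$ for all $j\in U\cap(J_{\ell-1}\setminus J_\ell)$. Each such job has $x_j\ge(2^k\mu_j)\,2^{-k}y_U$, and $2^k\mu_j\le1$ by (6). So it contributes at least $2^k\mu_j$. By the definition of the deficit, these jobs together contribute at least $2^k(g-g')$. If $g'=0$, we are done.

If $g'>0$, let $k'=k_\ell(U)$. Since $\alpha^\ell\le\alpha^{\ell-1}$, we have $k'\ge k$. If $k'=k$, the missing amount $2^kg'$ is the group's term in $b_\ell(\beta)$.

If $k'>k$, add $2^sg'$ to the variable $u_{2^{-s}y_U}$ for $s=k,\dots,k'-1$. These variables exist by the first part of the proof of Lemma 8. We check (5) for the sand bag with vector $2^{-s}y_U$:

- For $s=k$, the term $\Delta$ supplies the missing $2^kg'$.
- For $k<s<k'$, the group adds $2^sg'-2\cdot2^{s-1}g'=0$ to $\Delta$.
- For $s=k'$, it adds $-2^{k'}g'$ to $\Delta$, which cancels its term $2^{k'}g'$ in $b_\ell$.

Summing over all new machines, large jobs, and groups gives (5). ∎
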